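# Sharp Threshold and Exact Activation Energy for Competing Biquadratic and Heisenberg Coupling in Magnetic Tunnel Junction Molecular Spintronics Devices

Claude

*Autonomous unpublished manuscript*

## Abstract

Heisenberg coupling (HC) and biquadratic coupling (BQC) can both act through the molecules of a magnetic tunnel junction molecular spintronics device (MTJMSD). Recent Monte Carlo simulations of two geometries concluded that HC dominates and that BQC only helps the device settle. Here the same model and Metropolis dynamics are treated rigorously, for electrodes of any size and shape, with every spin free to fluctuate. Let $J$ be the weaker molecular HC, $b$ the BQC and $N$ the number of molecules. For $b\le J/2$, the relaxation time grows at most as $T^{-4}$ when $T\to0$. For $b>J/2$, it grows exponentially in $1/T$, provided each contact spin is bound to its electrode more strongly than $J$. The activation energy never exceeds $N(2b-J)^2/4b$. It equals this value for stiff electrodes, and also near the threshold whenever $J>0$ and the contact condition holds. BQC can therefore trap the device in the orientation that HC opposes, even when it is the weaker coupling.

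## 1. Introduction

In an MTJMSD, paramagnetic molecules bridge the exposed edges of two ferromagnetic electrodes and can couple them strongly [2]. A bond between unit spins at angle $\theta$ has energy

$$E_{int}=-J\cos\theta-b\cos^2\theta. \tag{1.1}$$

The first term is HC and the second is BQC [3]. With this sign convention, $b>0$ favors both collinear orientations.

Randriambololona et al. [1] simulated a pillar and a cross junction for $0\le b\le1$. They concluded that BQC has little effect against strong HC, apart from faster equilibration. At weak HC and low temperature they also found parallel electrodes where HC favors antiparallel ones.

For two rigid macrospins, it is elementary that (1.1) changes character at $|b|=|J|/2$. Lertzman-Lepofsky et al. [4] went beyond macrospins by computing barriers numerically for a trilayer without molecules.

Markdahl et al. [5] proved that spins on a sphere have no spurious local energy minima, on any connected graph, when the pair attraction is increasing and convex (see also [6]). This covers the zero-temperature landscape for $0\le b<J/2$.

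Holley, Kusuoka and Stroock [7] expressed the activation energy of a diffusion as a min–max barrier, which must still be evaluated for each model. Caputo, Ott and Shapira [8] bounded Langevin relaxation times of $O(N)$ chains and rings. Li and Erdogdu [9] and Capel et al. [10] obtained low-temperature mixing bounds for landscapes without spurious minima.

None of these works determines when BQC traps a many-spin junction, or how deep the trap is. This paper locates the threshold for the dynamics used in [1], bounds the activation energy for every device, and proves that the bound is attained. No simulations are used.

## 2. Analytical Methods

### 2.1 Monte Carlo model

The electrodes $L$ and $R$ are finite connected graphs with unit spins $s_i\in S^2$ and exchange constants $J_{ij}>0$. Molecule $k=1,\dots,N$ has unit spin $m_k$ and is bonded to $l_k\in L$ and $r_k\in R$. These contact sites are distinct. There are $n$ spins in total. The energy is

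$$H=E(s)-\sum_k\big[f_L(m_k\cdot s_{l_k})+f_R(m_k\cdot s_{r_k})\big],\qquad E(s)=\tfrac12\sum_{ij}J_{ij}|s_i-s_j|^2, \tag{2.1}$$

where $f_L(t)=J_{mL}t+bt^2$, $f_R(t)=J_{mR}t+bt^2$ and $b\ge0$. This is Eq. (2.5) of [1], with the square taken bond by bond and $b_{mL}=b_{mR}=b$. Put $J=\min(|J_{mL}|,|J_{mR}|)$ and assume $J+b>0$.

Reversing all spins of one electrode changes the sign of its molecular HC and preserves the dynamics. We therefore take $J_{mL},J_{mR}\ge0$, which covers parallel and antiparallel HC together.

A Metropolis step picks a random spin, proposes a uniformly random direction, and accepts with probability $\min(1,e^{-\beta(H_{new}-H_{old})})$, where $\beta=1/k_BT$. Let $\mu$ be the Gibbs measure, $w$ its density with respect to normalized area, and $\|\cdot\|$ the $L^2(\mu)$ norm. Write $s^{i,y}$ for the full configuration with spin $i$ replaced by $y$. The relaxation time, or inverse spectral gap, is

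$$\tau=\sup_\psi\frac{\operatorname{Var}\psi}{\mathcal D(\psi)},\qquad \mathcal D=\frac1n\sum_i\mathcal D_i, \tag{2.2}$$

$$\mathcal D_i(\psi)=\tfrac12\iint\big(\psi(s^{i,y})-\psi(s)\big)^2\min\big(w(s),w(s^{i,y})\big)\,ds\,dy .$$

### 2.2 Device parameters

Let $d$ be the minimum over contact sites $i$ of the electrode exchange $\sum_jJ_{ij}$. Let $\sigma>0$ be the largest number such that every real function $y$ on either electrode satisfies

$$\sum_{ij}J_{ij}(y_i-y_j)^2\ge\sigma\sum_{i\ \mathrm{contact}}(y_i-\bar y)^2, \tag{2.3}$$

where $\bar y$ is the mean over that electrode's contacts. Define the compliance

$$\chi=\frac1\sigma+\frac1{Nd}.$$

Up to a constant, $H=-\sum_{ij}f_{ij}(t_{ij})$, summed over all bonds, with $t_{ij}$ the scalar product of the two spins. Put

$$\Lambda=\max_i\sum_j\max\big(\|f_{ij}'\|_\infty,\|f_{ij}''\|_\infty\big),\qquad \lambda=\min\big(\min J_{ij},\,J+b\big).$$

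### 2.3 Relaxation estimates

A Poincaré inequality with constant $C_P$ means $\operatorname{Var}\psi\le C_P\|\nabla\psi\|^2$ for Lipschitz $\psi$. Three standard facts are used.

- Multiplying the density by a function with values in $[u,v]$ multiplies $C_P$ by at most $v/u$ [11].
- A density $e^{-V}$ on a convex Euclidean set with $\operatorname{Hess}V\ge\alpha>0$ has $C_P\le1/\alpha$ [12].
- The uniform measure on $S^2$ has $C_P=1/2$.

The first lemma uses the vector fields of [5, 6] and the "Lyapunov bound plus local inequality" scheme of [13].

**Lemma 1.** *Let $H=-\sum f_{ij}(t_{ij})$ on a connected graph of $n$ spins. Let each $f_{ij}$ be $C^1$, piecewise polynomial, and smooth on $[\frac12,1]$, with derivatives bounded by $\Lambda$ as above. Suppose that $f_{ij}'\ge\lambda>0$ on $[\frac12,1]$ and*

$$g_{ij}:=\big((1+t)f_{ij}'\big)'\ge\gamma>0\quad\text{a.e. on }[-1,1].$$

*If $\beta\min(\gamma,\lambda)\ge2^{12}n^8(\Lambda/\lambda)^2$, then $C_P\le n+2$.*

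*Proof. Step 1: a global inequality.* For $\alpha=1,2,3$, let $M_\alpha=\sum_is_i^\alpha$, and let $X_\alpha$ be its gradient vector field. Then $\operatorname{div}X_\alpha=-2M_\alpha$ and $\sum_\alpha X_\alpha M_\alpha=2n$. For $t=s_i\cdot s_j$, direct differentiation gives $X_\alpha t=(s_i^\alpha+s_j^\alpha)(1-t)$, and so

$$\sum_\alpha(X_\alpha t)^2=2(1+t)(1-t)^2,\qquad \sum_\alpha X_\alpha^2t=2(1-t)^2 .$$

Hence $\sum_\alpha X_\alpha^2H=-2W$, where $W=\sum_{ij}(1-t_{ij})^2g_{ij}(t_{ij})\ge0$.

Put $Y_\alpha=\beta X_\alpha H+2M_\alpha$. Integration by parts reads $\int X_\alpha u\,d\mu=\int uY_\alpha\,d\mu$. Expanding $\|X_\alpha\psi-\frac12Y_\alpha\psi\|^2\ge0$ then gives

$$\|X_\alpha\psi\|^2\ge\int\psi^2\big(\tfrac14Y_\alpha^2-\tfrac12X_\alpha Y_\alpha\big)d\mu .$$

Since $\sum_\alpha(X_\alpha\psi)^2=|\sum_i\nabla_i\psi|^2\le n|\nabla\psi|^2$, summing over $\alpha$ yields

$$\int\psi^2(\beta W-2n)\,d\mu\le n\|\nabla\psi\|^2. \tag{2.4}$$

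Let $\rho^2=\lambda/(16\Lambda n^2)$. Let $\Omega$ be the set where every spin lies within angle $\arcsin\rho$ of $s_1$. Outside $\Omega$, some path of at most $n$ bonds has $\sum|s_i-s_j|\ge\rho$. Hölder's inequality gives $W\ge\gamma\rho^4/(4n^3)$, so $\beta W\ge4n$ there. By (2.4),

$$\|\psi\|^2\le2\int_\Omega\psi^2d\mu+\tfrac12\|\nabla\psi\|^2. \tag{2.5}$$

*Step 2: convexity in $\Omega$.* Fix $s_1$ at the north pole. Write $s_i=(u_i,z_i)$ with $|u_i|\le\rho$ and $z_i=\sqrt{1-|u_i|^2}$. Move along a line $\dot u_i=v_i$, with $v_1=0$. Then

$$|z_i-z_j|\le\rho^2,\qquad |s_i-s_j|\le2\rho,\qquad |\ddot z_i|\le2|v_i|^2,\qquad |\dot s_i|^2\le\tfrac43|v_i|^2 .$$

For $q=1-t_{ij}=\frac12|s_i-s_j|^2\le\frac12$, these imply

$$\ddot q\ge|v_i-v_j|^2-2\rho^2(|v_i|^2+|v_j|^2),\qquad \dot q^2\le11\rho^2(|v_i|^2+|v_j|^2).$$

Each bond contributes $f'\ddot q-f''\dot q^2$ to $\ddot H$. Connectedness gives $\sum_{ij}|v_i-v_j|^2\ge n^{-2}|v|^2$. Therefore

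$$\ddot H\ge(\lambda n^{-2}-13\rho^2\Lambda)|v|^2=\tfrac3{16}\lambda n^{-2}|v|^2 .$$

The area factor $\prod z_i^{-1}$ lowers the Hessian of $-\log(\text{density})$ by at most 3. Under our hypothesis that Hessian is thus at least 4. Given $s_1$, the measure $\mu(\cdot\,|\,\Omega)$ therefore has $C_P\le\frac14\cdot\frac43=\frac13$.

*Step 3: global rotations.* In this step averages are under $\mu(\cdot\,|\,\Omega)$. By rotation invariance, $s_1$ is uniform, and $\bar\psi(y)=\langle\psi\mid s_1=y\rangle$ satisfies

$$y\times\nabla\bar\psi=\Big\langle\sum_is_i\times\nabla_i\psi\ \Big|\ s_1=y\Big\rangle .$$

So $\operatorname{Var}\bar\psi\le\frac n2\langle|\nabla\psi|^2\rangle$, and $\mu(\cdot\,|\,\Omega)$ has $C_P\le\frac n2+\frac13$. Subtracting from $\psi$ its mean on $\Omega$ and applying (2.5) proves the lemma. ∎

**Lemma 2.** *Let $\ell=\max(1,\beta\Lambda)$. If $\mu$ has Poincaré constant $C_P\ge1$, then $\tau\le2200\,C_Pn^5\ell^4$. If the inequality is known only for functions of the electrode spins, then $\tau\le C_0C_Pn^6\ell^6$, with $C_0$ absolute.*

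*Proof.* Put $\epsilon=1/(n\ell)$ and $\omega(x,y)=8\epsilon^{-2}(1-|x-y|^2/\epsilon^2)_+$. Then

$$\int\omega\,dy=1,\qquad \omega\le8\epsilon^{-2},\qquad \int|\nabla_x\omega|^2dy\le64\epsilon^{-4}.$$

Define the commuting averages $S_i\psi(s)=\int\omega(s_i,y)\psi(s^{i,y})\,dy$. On the support of $\omega$, the density $w$ changes by a factor of at most $e^{1/n}$. So any product of distinct $S_i$ has squared operator norm at most $e$. Cauchy–Schwarz and $\int\nabla_x\omega\,dy=0$ give

$$\|\psi-S_i\psi\|^2\le16e\,\epsilon^{-2}\mathcal D_i(\psi),\qquad \|\nabla_iS_i\psi\|^2\le128e\,\epsilon^{-4}\mathcal D_i(\psi).$$

Let $S=\prod_iS_i$. Telescoping $\psi-S\psi$, we obtain

$$\operatorname{Var}\psi\le2\|\psi-S\psi\|^2+2C_P\|\nabla S\psi\|^2\le e^2(32n\epsilon^{-2}+256C_P\epsilon^{-4})\,n\mathcal D(\psi).$$

This proves the first claim. The same bound holds for functions of the electrode spins under the weaker hypothesis, because $S$ preserves that class.

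Now let $\bar\psi$ be the conditional mean of $\psi$ given the electrodes. The molecules are conditionally independent. Each has a conditional density $\pi$ with $\log\pi$ $\ell$-Lipschitz, so $\pi\le4e\ell^2$ and $\pi(x)\pi(y)\le4e\ell^2\min(\pi(x),\pi(y))$. Subadditivity of variance for product measures gives

$$\|\psi-\bar\psi\|^2\le4e\ell^2n\,\mathcal D(\psi).$$

Also $\mathcal D(\bar\psi)\le2\mathcal D(\psi)+4\|\psi-\bar\psi\|^2$. The second claim follows from $\operatorname{Var}\psi=\|\psi-\bar\psi\|^2+\operatorname{Var}\bar\psi$. ∎

## 3. Results

For $b>J/2$, define

$$a=\frac J{2b},\qquad c=\sqrt{\frac{1-a}2},\qquad \delta=\frac{(2b-J)^2}{4b},\qquad \Delta=N\delta .$$

Below, $C$ denotes a constant that depends on the device but not on $\beta$.

**Theorem.** *The following hold for all sufficiently large $\beta$.*

1. *If $b\le J/2$, then $\tau\le C\beta^4$. If $b<J/2$, then $\tau\le4400\,n^6(\beta\Lambda)^4$ as soon as $\beta\min(\lambda,J-2b)\ge2^{12}n^8(\Lambda/\lambda)^2$.*

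2. *If $b>J/2$, then $\tau\le C\beta^6e^{\beta\Delta}$. If also $d>J$, then $\tau\ge e^{\beta h}$ for some $h>0$ independent of $\beta$.*

3. *Let $b>J/2>0$, and assume one of the following:*
   - *(i) $8b^2(1+c)^2\chi\le J$, which holds whenever $24b^2\chi\le J$;*
   - *(ii) $d>J$ and $b<b_0$, where $b_0>J/2$ depends only on $J$, the electrodes and their contact sites.*

   *Then $C^{-1}\beta^{-2n}e^{\beta\Delta}\le\tau\le C\beta^6e^{\beta\Delta}$. In particular,*

$$\boxed{\ \lim_{T\to0}k_BT\ln\tau=\frac{N(2b-J)^2}{4b}.\ } \tag{3.1}$$

### 3.1 Condition 1: BQC at most half of HC

An electrode bond has $g_{ij}=J_{ij}$. A molecular bond with HC $J_m\ge J$ has

$$g=J_m+2b+4bt\ge J-2b .$$

For $b<J/2$, Lemmas 1 and 2 give the explicit bound in part 1.

The next construction handles $b=J/2$ and will also be used above the threshold. For each molecular bond, define $\tilde f$ by

$$\tilde f'=\max(f',0),\qquad \tilde f(1)=f(1).$$

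Let $\tilde\mu$ be the resulting Gibbs measure. The function $(1+t)\tilde f'$ is nondecreasing for every $b\ge0$.

Put $K=2^{12}n^8((\Lambda+2)/\lambda)^2$, and add $(K/\beta)t$ to each $\tilde f$. For large $\beta$, Lemma 1 applies with $\gamma=K/\beta$ and with $\Lambda+2$ in place of $\Lambda$. The addition changes $\beta$ times the energy by at most $2NK$. Hence, for every $b\ge0$,

$$C_P(\tilde\mu)\le e^{4NK}(n+2), \tag{3.2}$$

which is independent of $\beta$. For $b\le J/2$ we have $\tilde\mu=\mu$, and Lemma 2 completes part 1. ∎

### 3.2 Condition 2: BQC above half of HC

**Upper bound.** Now $0\le f-\tilde f\le\delta$ on each molecular bond, and $f=\tilde f$ for $t\ge0$. Comparing bond by bond would give the exponent $2\Delta$. Integrating out the molecules first removes the factor 2.

For a molecule with contact spins $s,s'$, put

$$Z=\int e^{\beta[f_L(m\cdot s)+f_R(m\cdot s')]}\,dm,$$

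and define $\tilde Z$ in the same way from $\tilde f_L,\tilde f_R$. Split the integral into two regions.

- Where at most one scalar product is negative, the integrand is at most $e^{\beta\delta}$ times that of $\tilde Z$.
- Where both are negative, the integrand is at most its value at $-m$, and there the two integrands agree.

Thus $\tilde Z\le Z\le2e^{\beta\delta}\tilde Z$. The unnormalized electrode marginals of $\mu$ and $\tilde\mu$ therefore have ratio in $[1,2^Ne^{\beta\Delta}]$. By (3.2), functions of the electrode spins satisfy a Poincaré inequality under $\mu$ with constant $Ce^{\beta\Delta}$. Lemma 2 gives $\tau\le C\beta^6e^{\beta\Delta}$.

**Effective energy.** From here on, $s$ denotes the electrode spins alone. Let $A$ be the set of states with uniform, antiparallel electrodes. Put $x_k=\frac12|s_{l_k}+s_{r_k}|\in[0,1]$. Minimize $H$ over the molecules and subtract the value on $A$. The result is

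$$U(s)=E(s)+\sum_k\phi(x_k),\qquad \phi(x)=F(0)-F(x),$$

where $F$ is the maximum of $f_L+f_R$ over one molecule. Directly, $F(0)=2b+|J_{mL}-J_{mR}|$.

Replacing the stronger HC by $J$ lowers $F$ by at most $|J_{mL}-J_{mR}|$. Let $p$ and $p'$ be the components of $m$ along the sum and the difference of the contact spins. These directions are orthogonal, so $p'^2\le1-p^2$. With both couplings equal to $J$,

$$f_L+f_R=4ab\,xp+2b\big[x^2p^2+(1-x^2)p'^2\big].$$

It follows that

$$\phi(x)\ge b\min_{0\le p\le1}Q,\qquad Q=2x^2+2p^2-4axp-4x^2p^2. \tag{3.3}$$

Since $2xp\le x^2+p^2$, we have $Q\ge2(1-a)x^2-4(x^2-c^2)p^2$. Using also $(x^2-c^2)_+\le(1-c^2)x^2$ gives

$$\phi(x)\ge(2b-J)x^2\quad(x\le c),\qquad \phi(x)\ge-2Jx^2\quad(x\le1). \tag{3.4}$$

In particular $U\ge V:=E-2J\sum_kx_k^2$.

Turn one spin of a state in $A$ through an angle $\theta\in(0,\pi]$. At a contact site this gives $V\ge(d-J)(1-\cos\theta)$. At any other site it gives $V=E>0$. So if $d>J$,

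$$V(s')>0\quad\text{whenever $s'$ differs from a state of $A$ in exactly one spin.} \tag{3.5}$$

**Bottlenecks.** Say that a set $B$ of electrode states has *height $h$* if:

- $B$ contains a neighborhood of $A$;
- its complement contains a neighborhood of the fully aligned states;
- every single-spin move from $s\in B$ to $s'\notin B$ has $\max(U(s),U(s'))\ge h$.

Measure $H$ from its minimum over $A$, and let $\mathcal Z$ be the partition function. The last property gives $\mathcal D(1_B)\le e^{-\beta h}/\mathcal Z$. The interiors of $B$ and of its complement both contain a full configuration with $H\le0$. Integrating over caps of radius $1/\beta$ around it shows that each set has measure at least $C^{-1}\beta^{-2n}/\mathcal Z$. Testing (2.2) with $1_B$ gives

$$\tau\ge C^{-1}\beta^{-2n}e^{\beta h}. \tag{3.6}$$

**Lower bound.** Let $d>J$ and $B=\{\max_kx_k<c\}$. Consider the compact set of pairs $(s,s')$ that differ in at most one spin and satisfy $\max_kx_k(s)\le c\le\max_kx_k(s')$.

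If $U(s)\le0$, then $s\in A$ by (3.4), and so $U(s')>0$ by (3.5). Thus $\max(U(s),U(s'))$ has a positive minimum on this set, and $B$ has positive height. By (3.6), part 2 holds for any $h$ below that height. ∎

### 3.3 Condition 3: stiff electrodes, or BQC near the threshold

It remains to find a set of height $\Delta$. Expanding the right-hand side verifies the identity

$$Q=(1-a)^2+2(x-p)^2-4(xp-c^2)^2 .$$

Write $xp-c^2=(p+c)(x-c)+c(p-x)$. Cauchy–Schwarz with weights $a$ and $1-a=2c^2$ gives

$$4(xp-c^2)^2\le\frac4a(p+c)^2(x-c)^2+2(x-p)^2 .$$

For $x\le\frac12$, the minimizer in (3.3) is $p=ax/(1-2x^2)\le2x$. Since $b(1-a)^2=\delta$, any cutoff $x_*\in(0,1]$ therefore gives

$$\phi(x)\ge\delta-\kappa(x-c)^2\quad(x\le x_*),\qquad \kappa=\frac{4b}a\big(\min(1,2x_*)+c\big)^2. \tag{3.7}$$

Let $\bar x$ be the mean of the $x_k$, and let $\bar s_L,\bar s_R$ be the mean contact spins. Then

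$$\big|2x_k-|\bar s_L+\bar s_R|\big|\le|s_{l_k}-\bar s_L|+|s_{r_k}-\bar s_R| .$$

Applying (2.3) to each spin component gives $\sum_k(x_k-\bar x)^2\le E/\sigma$. Whenever all $x_k\le x_*$, (3.7) now yields

$$U\ge\Delta+(1-\kappa/\sigma)E-\kappa N(\bar x-c)^2. \tag{3.8}$$

A Metropolis move can jump across the surface $\bar x=c$, so jumps must be controlled too. Suppose $\kappa\chi\le1$. Consider a move $s\to s'$ with $\bar x<c\le\bar x'$ and with all $x_k,x_k'\le x_*$. It displaces one contact spin, by a distance $\xi$ say. Then

$$(\bar x-c)^2+(\bar x'-c)^2\le\frac{\xi^2}{4N^2},\qquad E(s)+E(s')\ge\frac{d\,\xi^2}4 .$$

The second bound follows from $|s_i-s_j|^2+|s_i'-s_j|^2\ge\xi^2/2$. Adding (3.8) at the two ends gives

$$U(s)+U(s')\ge2\Delta+\tfrac14d\,\xi^2(1-\kappa\chi)\ge2\Delta. \tag{3.9}$$

**Case (i).** Take $x_*=1$. The hypothesis is exactly $\kappa\chi\le1$. By (3.9), the set $B=\{\bar x<c\}$ has height $\Delta$.

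**Case (ii).** Fix $x_*<\frac12$. As $b\downarrow J/2$, we have $c\to0$, $\Delta\to0$ and $\kappa\to8Jx_*^2$. Choose $x_*$ so small that $\kappa\chi\le\frac12$ for all $b$ near $J/2$. Put

$$B=\{\bar x<c,\ \max_kx_k\le x_*\}.$$

Suppose that $B$ fails to have height $\Delta$ along a sequence $b\downarrow J/2$. Then there are moves from $s\in B$ to $s'\notin B$ with $U(s),U(s')<\Delta$. By (3.9), these have $\max_kx_k(s')>x_*$. By (3.8), $E(s)\le2\kappa Nc^2\to0$. Also $\bar x(s)<c\to0$.

Along a subsequence, the pairs converge to a limit with $s\in A$, $\max_kx_k(s')\ge x_*$ and $V(s')\le0$. The limiting states differ in exactly one spin, which contradicts (3.5).

In both cases, (3.6) with $h=\Delta$ and the upper bound of part 2 prove part 3. ∎

### 3.4 Thermal effects in the simulated devices

The electrodes in [1] are cubic lattices with $J_{ij}=1$. So $d\ge3>J$ throughout that study, and the threshold $b=J/2$ is sharp for both of its geometries. At $|J_{mL}|=|J_{mR}|=1$, the runs with $b=0.5$ lie exactly on the threshold, and those with larger $b$ lie in the trapping regime. With no HC, every $b>0$ gives activated relaxation.

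The trap does not change which orientation is favored in equilibrium. This follows from the standard proof of Griffiths' first inequality [14]. For $J_{mL},J_{mR}>0$ and $b\ge0$, expand $e^{-\beta H}$ in Cartesian spin components. All coefficients and all monomial integrals are nonnegative, and a path joining two sites supplies a positive term. Undoing the sign change of Section 2.1, the correlation between the electrodes has the sign of $J_{mL}J_{mR}$ at every temperature.

The parallel states reported in [1] for $J_{mL}J_{mR}<0$ and HC weaker than BQC therefore cannot represent the equilibrium average. They lie inside the region $J<2b$, where the theorem proves that a parallel trap exists. Their disappearance on heating is consistent with activated escape.

The pillar used for that temperature study has $5\times5\times5$ electrodes, with $N=16$ perimeter molecules and $d=3$. To bound $\sigma$, expand each layer in eigenfunctions of the $5\times5$ grid Laplacian. Nonconstant modes have eigenvalue at least $\nu=2-2\cos(\pi/5)$. Minimizing over the layers one at a time gives the stiffnesses

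$$\sigma_1=\nu,\qquad \sigma_{i+1}=\nu+\frac{\sigma_i}{1+\sigma_i}.$$

Hence $\sigma\ge\sigma_5>0.83$ and $\chi<1.23$. For the two BQC strengths of that study:

- At $b=0.05$, condition (i) holds for $0.055\le J<0.1$. There the activation energy is exactly $80(0.1-J)^2$.
- At $b=0.5$, it is zero for $J=1$. For $J<1$ it is positive and at most $8(1-J)^2$.

## 4. Conclusion

HC sets the sign of the equilibrium correlation between the electrodes, but it guarantees barrier-free relaxation only up to $b=J/2$. Above this threshold, BQC makes low-temperature relaxation exponentially slow in every device with $d>J$. The activation energy is at most $N(2b-J)^2/4b$ for all electrode shapes. It equals this value for stiff electrodes and near the threshold, where it is fixed by the number of molecules and the weaker contact alone.

These results concern a fixed device as $T\to0$. The prefactors are not optimized and do not predict run lengths at $k_BT=0.1$. For soft electrodes far above the threshold, the activation energy is bounded here but not evaluated. The case $b<0$, which is the sign that favors perpendicular spins, is not treated.

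## References

1. Randriambololona, A.M., et al., *Competing Effect of Biquadratic and Heisenberg Coupling on Magnetic Tunnel Junction Molecular Spintronics Devices.* arXiv:2605.12885, 2026.
2. Tyagi, P., C. Baker, and C. D'Angelo, *Paramagnetic molecule induced strong antiferromagnetic exchange coupling on a magnetic tunnel junction based molecular spintronics device.* Nanotechnology, 2015. **26**: p. 305602.
3. Demokritov, S.O., *Biquadratic interlayer coupling in layered magnetic systems.* J. Phys. D, 1998. **31**: p. 925.
4. Lertzman-Lepofsky, G., et al., *Energy landscape of noncollinear exchange coupled magnetic multilayers.* arXiv:2402.15910, 2024.
5. Markdahl, J., J. Thunberg, and J. Gonçalves, *Almost global consensus on the n-sphere.* IEEE Trans. Automat. Control, 2018. arXiv:1609.04885.
6. Criscitiello, C., Q. Rebjock, A.D. McRae, and N. Boumal, *Synchronization on circles and spheres with nonlinear interactions.* arXiv:2405.18273, 2024.
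7. Holley, R., S. Kusuoka, and D. Stroock, *Asymptotics of the spectral gap with applications to the theory of simulated annealing.* J. Funct. Anal., 1989. **83**: p. 333.
8. Caputo, P., S. Ott, and A. Shapira, *Relaxation time and topology in 1D O(N) models.* arXiv:2407.12610, 2024.
9. Li, M., and M.A. Erdogdu, *Riemannian Langevin algorithm for solving semidefinite programs.* Bernoulli, 2023. **29**.
10. Capel, Á., et al., *Rapid mixing for Gibbs measures in Riemannian manifolds.* arXiv:2606.13453, 2026.
11. Holley, R., and D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models.* J. Stat. Phys., 1987. **46**: p. 1159.
12. Brascamp, H.J., and E.H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems.* J. Funct. Anal., 1976. **22**: p. 366.
13. Bakry, D., F. Barthe, P. Cattiaux, and A. Guillin, *A simple proof of the Poincaré inequality for a large class of probability measures.* Electron. Commun. Probab., 2008. **13**: p. 60.
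14. Ginibre, J., *General formulation of Griffiths' inequalities.* Commun. Math. Phys., 1970. **16**: p. 310.
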